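\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\boldsymbol{D}}

\begin{document}

\begin{center}
{\Large\textbf{Free subgroups of generalised triangle groups\\ and curvature distribution}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Howie and Konovalov left open whether the group
$\langle x,y\mid x^2,y^3,((xy)^4(xy^2)^3(xy)^2(xy^2)^2)^2\rangle$
satisfies the Tits alternative. We show that it contains the modular group and is SQ-universal. With their work, this proves Rosenberger's conjecture for all groups $\langle x,y\mid x^2,y^3,W^2\rangle$ in which the exponent sums of $x$ and $y$ in $W$ are prime to $2$ and $3$ respectively, and it determines which of them are virtually soluble. The proof merges regions of a relative diagram and then redistributes their curvature.

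\medskip
\textbf{Mathematics Subject Classification}: 20F05, 20F06, 20E05.

\textbf{Keywords}: generalised triangle groups; Tits alternative; relative diagrams.
\end{abstract}

\section{Introduction}

A \textit{generalised triangle group} of type $(p,q,r)$ is a group
\[
\langle x,y\mid x^p,\ y^q,\ W^r\rangle ,
\]
where $p,q,r>1$ and $W$ is a cyclically reduced word of length $2\ell>0$ in $\mathbb Z_p*\mathbb Z_q$. Rosenberger [10] conjectured that every such group is either virtually soluble or contains a non-abelian free subgroup. The work of many authors has reduced the conjecture to the types $(2,3,2)$, $(2,4,2)$ and $(2,5,2)$; an account is given in [5].

For type $(2,3,2)$ write $G(W)=\langle x,y\mid x^2,y^3,W^2\rangle$, and let $e$ be the exponent sum of $y$ in $W$. There are three families: $\ell$ even; $\ell$ odd with $3\nmid e$; and $\ell$ odd with $3\mid e$. Howie and Konovalov [6] proved the conjecture for the first two families, apart from one group in each. We settle the outstanding group of the second family, and so obtain the following classification.

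\begin{theorem}
Suppose that $\ell$ is odd and $3\nmid e$. Then $G(W)$ contains a non-abelian free subgroup unless it is isomorphic to one of
\begin{enumerate}
\item[(i)] $G(xy)$, of order $6$;
\item[(ii)] $G((xy)^2xy^2)$, of order $48$;
\item[(iii)] $G((xy)^2xy^2xyxy^2)$, of order $720$;
\item[(iv)] $G((xy)^3(xy^2)^2)$, which is infinite and virtually abelian.
\end{enumerate}
\end{theorem}

The outstanding group, called $G_{20}$ in [6], is
\[
G=\langle x,y\mid x^2,\ y^3,\ ((xy)^4(xy^2)^3(xy)^2(xy^2)^2)^2\rangle .
\]
The new results of this paper are the next two theorems. Their proofs use no machine computation.

\begin{theorem}
The elements $t=(xyxy^{-1})^2x$ and $y$ generate a subgroup of $G$ isomorphic to $\mathbb Z_2*\mathbb Z_3$.
\end{theorem}

\begin{theorem}
The group $G$ is SQ-universal: every countable group embeds in a quotient of $G$.
\end{theorem}

We do not settle the whole of type $(2,3,2)$. The group $G((xy)^4(xy^2)^3(xy)^2xy^2)$ of the first family is not decided here, and neither is the third family.

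Our method is the one by which Edjvet and Juh\'asz [4] proved the last undecided Fibonacci groups $F(r,n)$ infinite. One takes a diagram relative to a finite cyclic group, removes the long overlaps between relators by merging regions, and moves positive curvature according to the labels until none is left. Merging regions whose labels lie in a common two-generator subgroup is the idea behind the cliques of Howie and Shwartz [7]; see also [2] and [3]. The closest earlier argument is that of [6] for the group called $G_{13}$ there, which uses pictures in a case where the condition $C(6)$ just fails. For $G$ the failure is more serious, since even after merging a region can be bounded by as few as four pieces.

In Section 2 we deduce Theorem 1.1 from Theorem 1.2 and rewrite the presentation of $G$. Sections 3--6 contain the proof of Theorem 1.2, and Section 7 that of Theorem 1.3.

\section{Generalised triangle groups}

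We use the following result of [6, Sections 3--8], which depends on a computer search. If $\ell$ is odd and $3\nmid e$, then $G(W)$ contains a non-abelian free subgroup unless it is isomorphic to $G$ or to one of the four groups in Theorem 1.1; and those four groups are as described there. Since $\mathbb Z_2*\mathbb Z_3$ contains a free group of rank $2$, Theorem 1.1 follows from Theorem 1.2.

Let $F=\langle x,y\mid x^2,y^3\rangle$. To a word $w=\e_1\cdots\e_n$ in the letters $\p,\m$ associate
\[
g(w)=xy^{\e_1}\cdots xy^{\e_n}\in F .
\]
Let $\bar w$ be obtained from $w$ by reversing the order and changing every sign. Then $(g(w)x)^{-1}=g(\bar w)x$. Put
\[
P=\m\m\m\p\p\m\m\p\p\p,\qquad Q=\p\m\p\m .
\]
We have $\bar P=P$ and $\bar Q=Q$, so $u=g(P)x$ and $t=g(Q)x$ are involutions. Both begin and end with $x$, so the subgroups $\langle u,y\rangle$ and $\langle t,y\rangle$ of $F$ are the free products $\langle u\rangle*\langle y\rangle$ and $\langle t\rangle*\langle y\rangle$. The word $P\p$ is a cyclic permutation of $\p\p\p\p\m\m\m\p\p\m\m$, and $g(P\p)=uy$. Hence
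\[
G=\langle x,y\mid x^2,\ y^3,\ (uy)^2\rangle .
\]

Let $\theta\colon F\to S_3$ send $x$ to a transposition and $y$ to a $3$-cycle. Then $\theta(u)$, $\theta(t)$ and $\theta(uy)$ are transpositions. So $\theta$ factors through $G$, and $y$ and $t$ are non-trivial in $G$.

A \textit{$P$-word} is a word $P\e_1P\e_2\cdots P\e_n$ with $n\geq1$, regarded cyclically; \textit{$Q$-words} are defined in the same way. Both classes are closed under $w\mapsto\bar w$. Each letter of a $P$-word has a \textit{position} in $\mathbb Z_{11}$, as shown in Table 1. Passing from $w$ to $\bar w$ changes position $k$ to $-k$.

\begin{table}[h]
\[
\begin{array}{l|ccccccccccc}
\text{position}&0&1&2&3&4&5&6&7&8&9&10\\ \hline
\text{letter}&\e_i&\m&\m&\m&\p&\p&\m&\m&\p&\p&\p
\end{array}
\]
\caption{}
\end{table}

Let $N$ be the normal closure of $(uy)^2$ in $\langle u,y\rangle$, so that $\langle u,y\rangle/N\cong S_3$. Let $\mathcal R$ be the set of $P$-words $r$ for which $g(r)=uy^{\e_1}\cdots uy^{\e_n}$ lies in $N$. Each word in $\mathcal R$ has $n\geq2$, and each non-trivial element of $N$ is conjugate to $g(r)$ for some $r\in\mathcal R$.

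The following facts are read directly from $P$ and $Q$.

\begin{lemma}
\begin{enumerate}
\item[(i)] In a $P$-word, $\m\p\p\p$ occurs only at positions $7,8,9,10$, and $\m\m\m\p$ only at positions $1,2,3,4$.
\item[(ii)] In a $P$-word, $\p\m$ occurs only at positions $5,6$ or $10,0$ or $0,1$. Neither $\p\m\p$ nor $\m\p\m$ occurs.
\item[(iii)] A $Q$-word contains none of $\p\p\p$, $\m\m\m$ and $\m\m\e\m\p\p$ $(\e=\pm)$.
\end{enumerate}
\end{lemma}

\section{The diagram and curvature}

A \textit{diagram} is a finite connected graph in the sphere, with at least one edge, whose corners are labelled $\pm1$ so that the labels at each vertex sum to $0$ modulo $3$. Each edge stands for $x$, and a corner labelled $\e$ stands for $y^\e$. The \textit{label} of a region is the cyclic word read from its corners with the region on the left. Write $d(v)$ for the degree of a vertex $v$. Then $d(v)\geq2$; the two corners at a vertex of degree $2$ have opposite signs; and the three corners at a vertex of degree $3$ have the same sign. Background on pictures and their duals can be found in [1] and [9].

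Assume that Theorem 1.2 is false. Since $t$ and $y$ are non-trivial in $G$, there is a $Q$-word $w$ with $g(w)=1$ in $G$. Let $m$ be least such that $g(w)$ is a product in $F$ of $m$ conjugates of elements of $N$.

\begin{lemma}
There is a diagram $\D$ with one region $\Delta_0$ labelled $\bar w$ and at most $m$ other regions, all with labels in $\mathcal R$.
\end{lemma}

\begin{proof}
There is a picture over $\langle x,y\mid x^2,y^3,g(r)\ (r\in\mathcal R)\rangle$ with boundary label $g(w)$, in which exactly $m$ discs come from $\mathcal R$. Close it up to a sphere with one extra disc. Erase the $y$-arcs and the discs labelled $y^{\pm3}$, and at each disc labelled $x^{\pm2}$ join the two arcs into one. Keep only the component of the resulting graph that contains the extra disc. Exactly one $y$-arc left each of its corners, and this gives the corner a sign.

Each face of this component is an open disc. A curve running just inside its boundary crosses only $y$-arcs of the original picture, and encloses a picture over $G$. As $y$ has order $3$ in $G$, the signs in the face sum to $0$ modulo $3$. The dual graph is therefore the required diagram.
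\end{proof}

The regions of $\D$ other than $\Delta_0$ are called \textit{$P$-regions}. A \textit{branch vertex} is one of degree at least $3$. There is at least one, since otherwise $\D$ would be a circle and $w$ would be a $P$-word, contrary to Lemma 2.1(iii). The branch vertices cut the graph into \textit{segments}. The \textit{length} of a segment is its number of edges. A segment has two sides and two ends, and we treat the ends separately even when they lie at the same vertex.

Leave an end of a segment and travel along it. On the left read the signs of the corners; on the right read their negatives. Thus on the left we read part of the label of a region, and on the right we read part of $\bar r$, where $r$ is the label of a region. At the interior vertices the two readings agree, and give the \textit{word} of the segment as read from that end.

If both sides lie in $P$-regions, the \textit{type} of the end is the pair $\{k,l\}$ of positions, in the two readings, of the two corners at that end. If the segment has length $L$, its other end has type $\{-k-L,-l-L\}$. The segment is \textit{aligned} if $k=l$. We shall use two consequences of these conventions.
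\begin{enumerate}
\item[\textbf{C1}.] A corner of a $P$-region at a branch vertex begins two readings, one along each adjacent segment. Its positions in them are negatives of each other, and its letters in them are opposite.
\item[\textbf{C2}.] At a vertex of degree $3$, the two readings along any one segment begin with opposite letters.
\end{enumerate}

\begin{lemma}
An aligned segment has the same region on both sides.
\end{lemma}

\begin{proof}
Suppose that an aligned segment lies between distinct regions and has an end of type $\{k,k\}$, where $0\leq k\leq10$. Let $p$ be the image under $g$ of the first $k$ letters of $P$. Start with the first edge of the segment and continue the two readings once round their regions. This gives elements
\[
xa=p^{-1}h_1p,\qquad xb=p^{-1}h_2p\qquad (h_1,h_2\in N).
\]
Delete that edge, and add the corner labels modulo $3$ where corners are merged. The two regions become one. Its label represents $ab^{-1}$, which is conjugate to $h_1h_2^{-1}\in N$.

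In any connected plane graph whose corner labels sum to $0$ modulo $3$ at each vertex, the element read round one region is a product of conjugates of the inverses of those read round the others, one for each. (Delete edges until a tree remains; the element read round a tree is trivial.) So $g(w)$ is a product of fewer than $m$ conjugates of elements of $N$, a contradiction.
\end{proof}

Give every corner the angle $\pi$. Then the \textit{curvatures} of a region $\Delta$ and of a vertex $v$ are
\[
c(\Delta)=2\pi,\qquad c(v)=(2-d(v))\pi ,
\]
and by Euler's formula the total curvature is $4\pi$.

\section{Proof of Theorem 1.2}

In Section 5 we describe transfers of positive curvature from the $P$-regions to the vertices. In Section 6 we prove the following.

\begin{proposition}
\begin{enumerate}
\item[(i)] A $P$-region with no aligned segment on its boundary transfers at least $2\pi$ to the vertices on its boundary.
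\item[(ii)] Each vertex $v$ receives at most $(d(v)-2)\pi$.
\end{enumerate}
\end{proposition}

Suppose first that $\D$ has no aligned segment. After the transfers every vertex and every $P$-region has curvature at most $0$. The total is then at most $c(\Delta_0)=2\pi$, a contradiction.

Now suppose that $\D$ has an aligned segment $\sigma$. By Lemma 3.2, removing the interior of $\sigma$ separates the graph into two components. One of them contains $\partial\Delta_0$; call the other $C$. Choose $\sigma$ so that $C$ is as small as possible. Then $C$ contains no aligned segment.

Let $C$ have $V$ vertices and $E$ edges. One face of the plane graph $C$ contains the interior of $\sigma$. The other $f=E-V+1$ faces are $P$-regions of $\D$, and Proposition 4.1(i) applies to each of them. Exactly one edge of $\D$ outside $C$ meets $C$, and it does so at one end only. Therefore
\[
2\pi f\leq\sum_{v\in C}(d(v)-2)\pi=(2E+1-2V)\pi=(2f-1)\pi .
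\]
This contradiction proves Theorem 1.2.

\section{Distribution of positive curvature}

An edge on the boundary of a $P$-region is a \textit{$(k,k+1)$-edge} if it joins corners at positions $k$ and $k+1$. On the side facing the region we put a \textit{mark} on
\begin{itemize}
\item every $(4,5)$-edge and every $(6,7)$-edge;
\item every $(0,1)$-edge whose letter at position $0$ is $\p$;
\item every $(10,0)$-edge whose letter at position $0$ is $\m$.
\end{itemize}
These rules are unchanged when the label $r$ is replaced by $\bar r$, so they may be applied in either reading. A region labelled $P\e_1\cdots P\e_n$ has $3n\geq6$ marks.

\begin{lemma}
Let $\sigma$ be a segment that is not aligned. Then either $\sigma$ carries at most two marks in all, or both its sides lie in $P$-regions, it carries three marks, and exactly one of its ends has type $\{3,9\}$ or $\{4,10\}$.
\end{lemma}

\begin{proof}
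By Lemma 2.1(i) and (iii), the word of $\sigma$ contains neither $\m\p\p\p$ nor $\m\m\m\p$. The letters between a $(6,7)$-edge and the next mark include $\m\p\p\p$. The letters between a $(4,5)$-edge and the previous mark include $\m\m\m\p$. So a side of $\sigma$ with more than one mark has exactly two, on a $(4,5)$-edge and the following $(6,7)$-edge. This proves the lemma if $\sigma$ borders $\Delta_0$, or if neither side has two marks.

In the remaining case the letters $\p\m$ at positions $5,6$ on one side are matched on the other side with positions $0,1$ or $10,0$, by Lemma 2.1(ii). Reading from the opposite end interchanges these possibilities, so assume the first. The two readings are then as follows.
\[
\begin{array}{l|cccccc}
\text{position}&3&4&5&6&7&8\\
\text{letter}&\m&\p&\p&\m&\m&\p\\ \hline
\text{position}&9&10&0&1&2&3\\
\text{letter}&\p&\p&\p&\m&\m&\m
\end{array}
\]
They disagree in the first and last columns. Hence $\sigma$ starts at an end of type $\{3,9\}$ or $\{4,10\}$, and its other end has type $\{-7,-2\}=\{4,9\}$ or $\{-8,-3\}=\{3,8\}$. The second side carries just one mark, on its $(0,1)$-edge.
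\end{proof}

For a non-aligned segment with three marks, the end of type $\{3,9\}$ or $\{4,10\}$ is called \textit{heavy}.

We take $\pi/3$ as the \textit{unit} of curvature. Nothing is transferred through aligned segments. For each mark on any other segment $\sigma$, the region that owns the mark gives up one unit. These units go to the ends of $\sigma$ by the following rules.
\begin{enumerate}
\item[\textbf{R1}.] If $\sigma$ has three marks, two units go to its heavy end and one to its other end.
\item[\textbf{R2}.] If $\sigma$ has length $1$ and an end of type $\{2,4\}$, then it has one mark. The unit goes to the other end, which has type $\{6,8\}$.
\item[\textbf{R3}.] If $\sigma$ has length $2$ and an end of type $\{2,5\}$, then it has one mark. The unit goes to the other end, which has type $\{4,7\}$.
\item[\textbf{R4}.] In all other cases the two ends receive equal amounts.
\end{enumerate}
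By Lemma 5.1, an end that is not heavy receives at most one unit.

\section{Proof of Proposition 4.1}

Part (i) holds because every $P$-region has at least six marks. For (ii) we must show that a branch vertex $v$ of degree $d$ receives at most $3(d-2)$ units.

The positions that occur at heavy ends are $3,4,9,10$, and their negatives are $8,7,2,1$. By \textbf{C1}, no corner is adjacent to two heavy ends. So $v$ has at most $d/2$ heavy ends and receives at most $3d/2$ units. This is at most $3(d-2)$ when $d\geq4$.

Let $d=3$. If there is no heavy end at $v$, then $v$ receives at most three units. Otherwise there is exactly one, and by \textbf{C2} it has type $\{3,9\}$. By \textbf{C1}, the two corners adjacent to it begin readings along the other two segments at positions $8$ and $2$. Call these segments $\sigma_1$ and $\sigma_2$ respectively. Each gives $v$ at most one unit, and we must show that together they give at most one.

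\medskip
\textbf{Case 1}. \textit{The third corner at $v$ lies in a $P$-region.}
The ends of $\sigma_1$ and $\sigma_2$ at $v$ have types $\{8,k\}$ and $\{2,-k\}$ for some $k$. By \textbf{C2}, the letter at position $k$ in the reading along $\sigma_1$ is $\m$. So $k\in\{0,1,2,3,6,7\}$. In each case one of the two segments gives nothing to $v$.

If $k\in\{0,1,2\}$, the letters at positions $9$ and $k+1$ differ, so $\sigma_1$ has length $1$. It carries no mark; for $k=0$ this is because the letter at position $0$ is $\m$.

If $k=3$, the end of $\sigma_2$ has type $\{2,8\}$. The letters at positions $3$ and $9$ differ, so $\sigma_2$ has length $1$ and carries no mark.

If $k=7$, the end of $\sigma_2$ has type $\{2,4\}$. The letters at positions $3$ and $5$ differ, so $\sigma_2$ has length $1$. By \textbf{R2} it gives nothing to this end.

If $k=6$, the end of $\sigma_2$ has type $\{2,5\}$. The letters at positions $4$ and $7$ differ, so $\sigma_2$ has length at most $2$. If it has length $1$ it carries no mark. If it has length $2$ then by \textbf{R3} it gives nothing to this end.

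\medskip
\textbf{Case 2}. \textit{The third corner at $v$ lies in $\Delta_0$.}
Rule \textbf{R4} applies to both segments, so it suffices to show that they carry at most two marks between them. The word of $\sigma_1$ does not contain $\m\m\m$, so $\sigma_1$ does not reach a $(4,5)$-edge and has at most one mark. If it has one, its word begins with the letters $\p\p$ at positions $9,10$. The segment $\sigma_2$ has at most two marks. If it has two, its word begins with the letters $\m\p\p\m$ at positions $3,4,5,6$.

Suppose that both happen. Reading the boundary of $\Delta_0$ towards $v$ along $\sigma_1$ and then away from $v$ along $\sigma_2$, we find $\m\m\e\m\p\p$ in $w$ or in $\bar w$. This contradicts Lemma 2.1(iii). \hfill$\Box$

\section{Proof of Theorem 1.3}

We now replace $Q$ by a longer word and allow many regions labelled by $Q$-words. For $1\leq i\leq50$ let $A_i=(\p\m)^{10i}$ if $i$ is odd and $A_i=(\m\p)^{10i}$ if $i$ is even. In this section
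\[
Q=A_1A_2\cdots A_{50}A_{50}\cdots A_2A_1 .
\]
Again $\bar Q=Q$, so $M=\langle g(Q)x,\,y\rangle\leq F$ is isomorphic to $\mathbb Z_2*\mathbb Z_3$, and $\theta$ is injective on both factors. Positions in $Q$-words, and aligned segments between regions labelled by $Q$-words, are defined as they were for $P$.

A \textit{cut} in a $Q$-word is a place between two equal adjacent letters. In each period the cuts divide the word into $99$ alternating blocks, of lengths
\[
20\text{ or }21,\quad 40,\ 60,\ \ldots,\ 980,\ 2000,\ 980,\ \ldots,\ 60,\ 40,\quad 20\text{ or }21 .
\]
Thus Lemma 2.1(iii) still holds. Also, the lengths of two consecutive blocks determine the position of the cut between them. Hence a segment between two such regions is aligned if its word contains three cuts.

\begin{proposition}
If $K$ is a normal subgroup of $M$ contained in $\ker\theta$, then $M/K$ embeds in $G/\langle\!\langle K\rangle\!\rangle$.
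\end{proposition}

\begin{proof}
Suppose not. Choose $h\in M\setminus K$ that is a product in $F$ of as few conjugates as possible of elements of $N\cup K$. Since $\theta(h)=1$, we may take $h=g(w)$ for a $Q$-word $w$. The map $\theta$ factors through $G/\langle\!\langle K\rangle\!\rangle$, so $y$ has order $3$ there and the proof of Lemma 3.1 applies. We obtain a diagram whose regions are $P$-regions and \textit{$Q$-regions}. One $Q$-region $\Delta_0$ has label $\bar w$, and the labels of the others represent elements of $K$.

Lemma 3.2 holds for aligned segments of both kinds. Indeed, merging two $Q$-regions along an aligned edge gives a conjugate of an element of $K$ or, if one of them is $\Delta_0$, of an element of $M\setminus K$. Either contradicts the choice of $h$. For the same reason, and by Lemma 2.1(iii), the diagram is not a circle.

Transfer curvature from the $P$-regions as in Section 5. Lemma 5.1 and Proposition 4.1 remain true, since the only property of $\Delta_0$ used in their proofs is Lemma 2.1(iii).

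Consider a corner of a $Q$-region at a branch vertex $v$. Call it \textit{bad} if $d(v)=3$, the other two corners at $v$ lie in $P$-regions, and the nine letters centred at the corner do not alternate. Otherwise call it \textit{good}. At each good corner, transfer half a unit from the region to $v$.

We claim that a vertex $v$ of degree $d$ still receives at most $3(d-2)$ units. Let $j$ of its corners lie in $Q$-regions. It has at most $(d-j)/2$ heavy ends, so it receives at most $d+(d-j)/2+j/2=3d/2$ units. This suffices if $d\geq4$. If $d=3$ and $j=2$ or $3$, it receives at most $2+1$ or $3/2$ units respectively.

There remains the case where $d=3$, $j=1$ and the corner is good. By Lemma 2.1(ii), the two segments adjacent to this corner have alternating words of at most two letters. Such a segment has two marks only if the reading of its $P$-side starts at position $4$. The two $P$-sides start with opposite letters, so the two segments together carry at most three marks. If the third end at $v$ is heavy, these sides start at positions $8$ and $2$, and then together they carry at most one mark. So $v$ receives at most $1+\frac32+\frac12$ or $2+\frac12+\frac12$ units. This proves the claim.

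Next let $\Delta$ be a $Q$-region with no aligned segment on its boundary. Every subword of its label containing three cuts includes a corner at a branch vertex. A bad corner is one of the eight letters nearest to some cut. The segment following it borders a $P$-region, and so has length at most $5$, because any five consecutive letters of a $Q$-word contain $\p\m\p$ or $\m\p\m$. Moving on from a bad corner, we therefore reach a good one at most nine letters beyond that cut. Taking the cuts in successive groups of four, and using the first three of each group, we find at least $24$ good corners in $\Delta$. So $\Delta$ transfers at least $2\pi$ to its vertices.

Thus Proposition 4.1(i) now holds for $Q$-regions as well as $P$-regions, and Proposition 4.1(ii) is preserved. The argument of Section 4 gives a contradiction.
\end{proof}

Every countable group embeds in a countably infinite simple group $S$ [8, Section IV.3], and $M\cong\mathbb Z_2*\mathbb Z_3$ is SQ-universal [8, Section V.10]. Choose a normal subgroup $K_0$ of $M$ with $S\leq M/K_0$. Put $M_0=M\cap\ker\theta$ and $K=K_0\cap M_0$. The group $M_0/K\cong M_0K_0/K_0$ is normal of finite index in $M/K_0$, and so contains $S$. By Proposition 7.1, $S$ embeds in a quotient of $G$. This proves Theorem 1.3.

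\end{document}
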